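\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks

\begin{document}

\title[Breakdown for Einstein-Yang-Mills]{A Breakdown Criterion for the Einstein-Yang-Mills Equations with No Condition on the Matter Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an Einstein-Maxwell or Einstein-Yang-Mills spacetime, foliated by compact slices of constant mean curvature, can be continued as long as the second fundamental form and the gradient of the logarithm of the lapse lie in $L^1_t L^\infty_x$.
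Nothing is assumed about the matter field, and there is no smallness or symmetry assumption.
This removes the uniform bound on the field from Shao's breakdown criterion.
It also extends to the coupled system the principle of Eardley and Moncrief that a Yang-Mills field does not become singular on its own.
The proof rests on an exact cancellation between the gravitational and matter energies, and on a trilinear estimate which reflects the helicities of the two fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented $3$-manifold, let $t_0 < t_* < 0$, and let $M = [t_0, t_*) \times \Sigma$ carry a smooth Lorentzian metric $\mathbf{g} = -n^2 dt^2 + g$.
Fix a compact Lie group $G$ and an invariant inner product $\ip{\cdot, \cdot}$ on its Lie algebra $\mf{g}$.
Let $A$ be a smooth connection on a principal $G$-bundle over $M$, with curvature $F$.
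Suppose that the Einstein-Yang-Mills equations hold:
\begin{equation}\label{eq.eym}
\mathbf{R}_{\alpha\beta} = \ip{F_{\alpha\mu}, F_\beta{}^\mu} - \frac{1}{4} \mathbf{g}_{\alpha\beta} \ip{F_{\mu\nu}, F^{\mu\nu}} \text{,} \qquad \mathbf{D}^\alpha F_{\alpha\beta} = 0 \text{.}
\end{equation}
For $G = U(1)$, these are the Einstein-Maxwell equations.
Suppose also that the slices $\Sigma_t$ have constant mean curvature (CMC), so that their second fundamental forms $k$ satisfy $\tr k = t$.

Our purpose is to show that the geometry of the foliation alone decides whether such a solution can be continued past $t_*$.
The relevant quantity is
\begin{equation}\label{eq.a}
a(t) = \nm{k}_{L^\infty(\Sigma_t)} + \nm{\nabla \log n}_{L^\infty(\Sigma_t)} \text{,}
\end{equation}
which measures the deformation tensor of the unit normal to the slices.

\subsection{Prior Results}

Each half of \eqref{eq.eym} is well understood in isolation.
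On a prescribed smooth background, Yang-Mills fields do not blow up.
This was proved by Eardley and Moncrief \cite{em} in Minkowski space, and by Chru\'sciel and Shatah \cite{cs} on globally hyperbolic spacetimes; see also \cite{gh}.

For the vacuum equations, Anderson \cite{an01} showed that a CMC foliation continues while the spacetime curvature is bounded.
Klainerman and Rodnianski \cite{kr} proved that boundedness of $a$ suffices, using their Kirchhoff-Sobolev parametrix \cite{krksp}; see \cite{par, vm} for related results.
Wang then obtained the following criterion.

\begin{theorem}[Wang, \cite{wang}]\label{thm.wang}
If $F = 0$ and $\int_{t_0}^{t_*} a \, dt < \infty$, then the spacetime and its CMC foliation extend past $t_*$.
\end{theorem}

In the coupled problem, the wave equations for the curvature and for $\mathbf{D} F$ contain first-order terms whose coefficient is $F$.
Shao \cite{shksp} generalized the parametrix so that such terms are absorbed into its transport equations.
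This led to the result closest to ours.

\begin{theorem}[Shao, \cite{shbdc}]\label{thm.shao}
If $G = U(1)$ and $\sup_t \, ( a(t) + \nm{F}_{L^\infty(\Sigma_t)} ) < \infty$, then the solution and its CMC foliation extend past $t_*$.
\end{theorem}

Shao also indicated how to treat nonabelian groups under the same hypotheses.
The bound on $F$ is used throughout his argument, both for the energy estimates and for the transport equations.
These results therefore leave open the possibility that $F$ blows up, and destroys the smoothness of the metric, while $a$ stays bounded.

A continuation criterion for \eqref{eq.eym} in terms of the deformation tensor of the normal was proposed as a goal by Mondal \cite{mon}.
Extension principles in spherical symmetry can be found in \cite{lw}.
The bounded $L^2$ curvature theorem \cite{krs} concerns the vacuum equations and does not apply here.

\subsection{The Method}

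A bound on $a$ gives no pointwise control of $F$ by elliptic means.
The lapse equation only limits the average of $|F|^2$ over a ball of radius $r$ to size $r^{-1}$.
Our argument is arranged so that $F$ never has to be bounded a priori.
\begin{itemize}
\item We find an energy, at the level of the $L^2$-norms of the curvature and of $\mathbf{D} F$, in which the leading interactions between gravity and matter cancel exactly.
The cancellation expresses the fact that a background field converts light and gravitational waves into each other without loss; cf.\ \cite{ger}.
This energy is controlled by $\int a$ alone.

\item After one differentiation, the same cancellation occurs, and what remains is a sum of cubic terms.
In each of them, the helicities of the three factors add up to $\pm 2$ or $\pm 6$.
Rotation invariance then forces the term to vanish to second order on parallel waves.

\item We estimate these terms on small spacetime cylinders, on which the metric is nearly flat.
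The hypothesis on $a$ allows the cylinders to be large enough that the total gains a power of the energy.
\end{itemize}
No null cone geometry is needed, and Theorems \ref{thm.wang} and \ref{thm.shao} are not used.

Several ingredients are borrowed.
The wave equation for $k$ plays a central role in \cite{wang}.
Subdividing time according to frequency is due to Bahouri and Chemin \cite{bc} and Tataru \cite{tat}.
Bilinear estimates, and the exchange of angles for distances to the light cone, come from the theory of null forms begun by Klainerman and Machedon \cite{km}; see also \cite{fk, sel}.
Trilinear estimates with null structure are also at the heart of \cite{krs}.

\subsection{The Main Result}

The following is a short form of Theorem \ref{thm.main}.

\begin{theorem}\label{thm.pre}
If a smooth CMC solution of \eqref{eq.eym} cannot be continued past $t_* < 0$, then
\[ \int_{t_0}^{t_*} \left( \nm{k}_{L^\infty(\Sigma_t)} + \nm{\nabla \log n}_{L^\infty(\Sigma_t)} \right) dt = \infty \text{.} \]
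\end{theorem}

\section{Geometry of CMC Foliations}

\subsection{The Evolution Equations}

We identify the bundles over different slices by parallel transport along $\partial_t$.
The symbol $\nabla$ denotes the covariant derivative on $\Sigma_t$ determined by both $g$ and $A$.
We write $\Rm$ and $\Ric$ for the curvatures of $g$, and $\nm{\cdot}_p$ for the norm of $L^p(\Sigma_t)$.
Sobolev norms are defined using $\nabla$.
The curl and divergence act on the first index:
\[ (\curl \xi)_{iI} = \epsilon_i{}^{bc} \nabla_b \xi_{cI} \text{,} \qquad (\dv \xi)_I = \nabla^b \xi_{bI} \text{.} \]
The curl is formally self-adjoint.

Let $E = -n^{-1} \partial_t A$, let $B$ be the Hodge dual of $F|_{\Sigma_t}$, and put $\phi = E + i B$.
We extend $\ip{\cdot, \cdot}$ to be complex bilinear.
The energy density and the stress are
\[ \rho = \tfrac{1}{2} |\phi|^2 \text{,} \qquad S_{ij} = \rho \, g_{ij} - \re \ip{\phi_i, \bar{\phi}_j} \text{.} \]
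With $\kappa = t g - 2k$ and $(k^2)_{ij} = k_{ib} k^b{}_j$, the equations \eqref{eq.eym} give
\begin{align}
\label{eq.gk} \partial_t g &= -2nk \text{,} & \partial_t k &= -\nabla^2 n + n ( \Ric + t k - 2 k^2 - S ) \text{,} \\
\label{eq.ym} \dv \phi &= 0 \text{,} & \partial_t \phi &= -i \curl (n \phi) + n \kappa \phi \text{,} \\
\label{eq.lapse} \tr \Ric &= |k|^2 - t^2 + 2 \rho \text{,} & \Delta n &= ( |k|^2 + \rho ) n - 1 \text{.}
\end{align}
Moreover, $\mf{j} = \dv k$ equals the Poynting vector $\epsilon_i{}^{bc} \ip{E_b, B_c}$, up to sign.

Our main unknowns are the components of $W = (H, Z, \chi)$, where
\[ H = \curl k \text{,} \qquad Z = \Ric + t k - k^2 - S \text{,} \qquad \chi = -i \curl \phi + \kappa \phi \text{.} \]
In terms of these,
\begin{equation}\label{eq.first}
\partial_t k = n Z - \nabla^2 n - n k^2 \text{,} \qquad \partial_t \phi = n \chi - i \nabla n \times \phi \text{.}
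\end{equation}

\subsection{Schematic Notation}

We write $X * Y$ for a linear combination, with constant coefficients, of contractions of $X \otimes Y$ by $g$, $\epsilon$, and $\ip{\cdot, \cdot}$.
Terms involving a Lie bracket are written $[X * Y]$.
Since $t = \tr k$, a factor of $t$ counts as a factor of $k$.
We also use the following symbols:
\begin{itemize}
\item $\psi$ is any of $k$, $\phi$, $\bar{\phi}$, while $\pi$ is either $nk$ or $\nabla n$.

\item $\mc{G}$ is the pair $(Z, \nabla k)$, and $\Phi_{bj} = \nabla_b \phi_j$.
The symbol $U$ is any of $\mc{G}$, $\Phi$, $\bar{\Phi}$.

\item $Q$ is any linear expression in $\nabla^2 n$ and in products of at most two of the factors $\psi$, $\nabla n$.
Here, brackets and factors of $n$ are allowed.
\end{itemize}
In dimension three, $\Ric$ determines $\Rm$.
Thus $\Rm$ is linear in $Z$, up to terms $\psi * \psi$.
We shall use the standard identities
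\begin{gather}
\label{eq.comm} [\partial_t, \nabla] \xi = \nabla (nk) * \xi + n [E * \xi] \text{,} \qquad [\nabla, \nabla] \xi = \Rm * \xi + [B * \xi] \text{,} \\
\label{eq.hodge} \Delta \xi = - \curl \curl \xi + \nabla \dv \xi + \Rm * \xi + [B * \xi] \text{.}
\end{gather}

\subsection{The Curvature System}

\begin{lemma}\label{thm.system}
We have $\tr Z = \rho$ and $\dv Z = \nabla ( k * k + \phi * \bar{\phi} )$.
Moreover,
\begin{align}
\label{eq.H} \partial_t H &= n \curl Z + \pi * \mc{G} + \mc{R} \text{,} \\
\label{eq.Z} \partial_t Z &= - n \sym \curl H + 2 n \sym \re \ip{\phi \otimes \bar{\chi}} \\
\notag &\qquad - n \sym \nabla \mf{j} - n \re \ip{\phi_b, \bar{\chi}^b} \, g + \pi * \mc{G} + \mc{R} \text{,} \\
\label{eq.chi} \partial_t \chi &= - i n \curl \chi - 2 n Z \phi + \pi * \Phi + \mc{R} \text{,}
\end{align}
where each $\mc{R}$ is a sum of terms $\psi$, $n [\psi * \psi]$, $\pi * \psi * \psi$, and $\psi * \nabla^2 n$.
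\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq.lapse}, from $\tr S = \rho$, and from the contracted Bianchi identity.
For \eqref{eq.H}, take the curl of the first equation in \eqref{eq.first}, and use \eqref{eq.comm} together with $\curl \nabla^2 n = \Rm * \nabla n$.

The variation formula for the Ricci tensor gives
\[ \partial_t \Ric_{ij} = \Delta (n k_{ij}) + t \nabla_i \nabla_j n - \nabla^b \nabla_i (n k_{bj}) - \nabla^b \nabla_j (n k_{bi}) \text{.} \]
Since $(\curl H)_{ij} = \nabla^b \nabla_i k_{bj} - \Delta k_{ij}$, this equals
\[ - n \sym ( \curl H + \nabla \mf{j} ) + n \Rm * k + \nabla n * \nabla k + k * \nabla^2 n \text{.} \]
By \eqref{eq.first}, the derivative of $tk - k^2$ has the form $\pi * \mc{G} + \mc{R}$, while
\[ - \partial_t S = 2 n \sym \re \ip{\phi \otimes \bar{\chi}} - n \re \ip{\phi_b, \bar{\chi}^b} \, g + \pi * \phi * \bar{\phi} \text{.} \]
This proves \eqref{eq.Z}.
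Finally, \eqref{eq.first} and \eqref{eq.comm} show that
\[ \partial_t \curl \phi = n \curl \chi + \pi * \Phi + \mc{R} \text{,} \qquad \partial_t (\kappa \phi) = - 2 n Z \phi + \pi * \Phi + \mc{R} \text{,} \]
which yields \eqref{eq.chi}.
\end{proof}

\begin{remark}
The second terms on the right-hand sides of \eqref{eq.Z} and \eqref{eq.chi} form a skew-symmetric operator on the pair $(Z, \chi)$.
This is the cancellation described in the introduction, and it is the reason for including $\kappa \phi$ in $\chi$.
\end{remark}

\subsection{Harmonic Coordinates}

We quote the following result of Anderson \cite{an97}; see also \cite{pet}.

\begin{proposition}\label{thm.harm}
Suppose a closed Riemannian $3$-manifold satisfies $\nm{\Rm}_2 \leq C$, and that its balls of radius $r \leq 1$ have volume at least $C^{-1} r^3$.
Then there are $r_1, C_1 > 0$, depending only on $C$, such that every ball of radius $r_1$ carries harmonic coordinates in which $\frac{1}{2} \delta_{ij} \leq g_{ij} \leq 2 \delta_{ij}$ and $\nm{g_{ij}}_{H^2} \leq C_1$.
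\end{proposition}

In such coordinates, $g_{ij}$ is bounded in $C^{1/2}$, and $\partial g_{ij}$ is bounded in $L^6$.

\section{The Main Theorem Statement}

\subsection{The Main Theorem}

\begin{theorem}\label{thm.main}
Assume the following:
\begin{itemize}
\item $(\mathbf{g}, A)$ is a smooth solution of \eqref{eq.eym} on $[t_0, t_*) \times \Sigma$, for an arbitrary compact group $G$ and an arbitrary principal $G$-bundle.

\item The slices satisfy $\tr k = t$, and $t_* < 0$.

\item The function \eqref{eq.a} satisfies $\int_{t_0}^{t_*} a(t) \, dt < \infty$.
\end{itemize}
Then:
\begin{itemize}
\item The fields $n$, $n^{-1}$, $k$, $\Rm$, $E$, $B$, and all of their covariant derivatives along the slices, are bounded on $[t_0, t_*) \times \Sigma$.

\item For some $\varepsilon > 0$, the solution extends smoothly to $[t_0, t_* + \varepsilon) \times \Sigma$, with $\tr k = t$ throughout.
\end{itemize}
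\end{theorem}

\subsection{Improvements over Earlier Criteria}

Theorem \ref{thm.main} goes beyond Theorem \ref{thm.shao} in three ways: the gauge group is arbitrary, the bound on $a$ is only an integral in time, and the hypothesis on $F$ is gone.
The first two were anticipated in \cite{shbdc}, in the presence of a hypothesis on $F$.
The third is the main point.
Boundedness of the matter field is now a conclusion, so the vacuum criterion of Theorem \ref{thm.wang} holds without change for the coupled system.

\begin{remark}
We use the fact that the Yang-Mills energy-momentum tensor is traceless, so that the whole energy density appears in the lapse equation.
Scalar fields, which are also treated in \cite{shbdc}, lack this property and are not covered here.
\end{remark}

\section{A Trilinear Estimate in Minkowski Space}

In this section, we work on $\R^{1+3}$, and $\partial$ denotes the spatial gradient.

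\subsection{The Model Systems}

We consider three types of fields $u$.
Each takes values in a unitary representation $V$ of $SO(3)$, and each comes with a first-order operator $L$.
\begin{itemize}
\item A field of \emph{type $\mc{G}$} is a pair $u = (z_{ij}, y_{bij})$, symmetric in $i, j$, and
\[ L u = ( \partial_t y_{bij} - \partial_b z_{ij}, \; \partial_t z_{ij} - \partial_b y_{bij}, \; \partial_b y_{cij} - \partial_c y_{bij}, \; \partial_i z_{ij}, \; \partial_b z_{ii} ) \text{.} \]

\item A field of \emph{type $\Phi^\pm$} has components $u_{bj} \in \mf{g} \otimes \C$, and
\[ L u = ( \partial_t u_{bj} \pm i \epsilon_{jcd} \partial_c u_{bd}, \; \partial_j u_{bj}, \; \partial_b u_{cj} - \partial_c u_{bj} ) \text{.} \]
\end{itemize}
We call a complex trilinear form $N$ on $(\C^3 \otimes V_1) \times V_2 \times V_3$ \emph{admissible} iff it is $SO(3)$-invariant and the three types are $(\mc{G}, \mc{G}, \mc{G})$ or a permutation of $(\mc{G}, \Phi^+, \Phi^-)$.

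For $\zeta = (\sigma, \xi)$, let $L(\zeta)$ be the symbol of $L$, and let $w(\zeta) = | |\sigma| - |\xi| |$.

\subsection{The Null Structure}

\begin{lemma}\label{thm.null}
For each type, $w(\zeta) |v| \lesssim |L(\zeta) v|$.
If $N$ is admissible, $\zeta_1 + \zeta_2 + \zeta_3 = 0$, and $\mu = \min |\xi_j| > 0$, then
\begin{equation}\label{eq.null}
| N ( \xi_1 \otimes v_1, v_2, v_3 ) | \lesssim \frac{|\xi_1|}{\mu} \sum_{j = 1}^3 | L(\zeta_j) v_j | \prod_{l \neq j} |v_l| \text{.}
\end{equation}
\end{lemma}

\begin{proof}
In each case, the first three equations give $(\sigma^2 - |\xi|^2) v = O ( |\zeta| \, |L(\zeta) v| )$.
This proves the first claim.

Write $\xi = r \omega$, where $|\omega| = 1$ and $r$ has the sign of $\sigma$ (say $r > 0$ if $\sigma = 0$).
Then $|\sigma - r| = w$, and $L(\zeta) = r L(1, \omega) + (\sigma - r) L(1, 0)$.
Hence, with $K_\omega = \ker L(1, \omega)$,
\begin{equation}\label{eq.dist}
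|\xi| \operatorname{dist} (v, K_\omega) \lesssim | L(\zeta) v | \text{.}
\end{equation}
The constant is independent of $\omega$, by rotation invariance.

Say that $v$ has \emph{weight $m$ about $\omega$} iff the infinitesimal rotation about $\omega$ multiplies $v$ by $im$.
For type $\mc{G}$, the space $K_\omega$ consists of pairs $(z, \omega \otimes z)$ with $z$ traceless and $z \omega = 0$.
It is spanned by vectors of weights $\pm 2$.
For type $\Phi^\pm$, it consists of tensors $\omega \otimes p$ with $\omega \times p = \pm i p$, and these have weight $\pm 1$.

Suppose first that $v_j \in K_{\omega_j}$, and let $\theta$ be the largest angle between the $\omega_j$'s.
We claim that
\begin{equation}\label{eq.theta}
| N ( \omega_1 \otimes v_1, v_2, v_3 ) | \lesssim \theta^2 |v_1| |v_2| |v_3| \text{.}
\end{equation}
For $j = 2, 3$, write $v_j = \exp(\theta_j X_j) v_j'$, where $v_j' \in K_{\omega_1}$, $|\theta_j| \leq \theta$, and $X_j$ generates the rotations about an axis orthogonal to $\omega_1$.
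The operator $X_j$ changes weights about $\omega_1$ by $\pm 1$.
The weights of $\omega_1 \otimes v_1$, $v_2'$, $v_3'$ add up to $\pm 2$ or $\pm 6$, and an invariant form vanishes unless the total weight is zero.
So the terms of orders zero and one in $(\theta_2, \theta_3)$ vanish, which proves \eqref{eq.theta}.

Next, we have $\sum r_j \omega_j = 0$ and $| \sum r_j | \leq \sum w(\zeta_j)$.
If all the $r_j$'s have the same sign, then $\sum w(\zeta_j) \geq \mu$.
Otherwise, let $r_l$ be the one whose sign differs from the others.
Then
\[ \sum_{j \neq l} |r_j| ( 1 - \omega_j \cdot \omega_l ) = \Big| \sum_j r_j \Big| \text{.} \]
In both cases, $\theta^2 \lesssim \mu^{-1} \sum w(\zeta_j)$.
To obtain \eqref{eq.null}, split each $v_j$ orthogonally with respect to $K_{\omega_j}$, and apply \eqref{eq.dist}, \eqref{eq.theta}, and the first claim.
\end{proof}

\subsection{The Estimate}

Let $P_\lambda$, $\lambda = 1, 2, 4, \ldots$, be the inhomogeneous spatial Littlewood-Paley projections, and let $u_\lambda = P_\lambda u$.
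We use the bilinear estimate of Klainerman-Machedon type for free waves $v = e^{\pm i t |D|} f$ and $v' = e^{\pm i t |D|} f'$, with independent signs; see \cite{km, fk}, and \cite{sel} for the dyadic form:
\begin{equation}\label{eq.bil}
\nm{P_{\lambda_0} ( v_{\lambda_1} v'_{\lambda_2} )}_{L^2(\R^{1+3})} \lesssim \big( \min(\lambda_0, \lambda_1, \lambda_2) \min(\lambda_1, \lambda_2) \big)^{1/2} \nm{f}_2 \nm{f'}_2 \text{.}
\end{equation}
It contains the Strichartz estimate $\nm{v_\lambda}_{L^4} \lesssim \lambda^{1/2} \nm{f}_2$.
Define
\[ \nm{v}_X = \sum_{d \in 2^{\mathbb{Z}}} d^{1/2} \nm{\mathbf{1}_{\{d \leq w < 2d\}} \hat{v}}_{L^2(\R^{1+3})} \text{.} \]
Any $v$ is a superposition of waves $e^{i \sigma t} e^{\pm i t |D|} f^\pm_\sigma$ with $\int \nm{f^\pm_\sigma}_2 \, d\sigma \lesssim \nm{v}_X$.
Thus both estimates hold for general functions, with $X$-norms on the right.

Fix $\Lambda \geq 2$ and $\Lambda^{-1} \leq \tau \leq 1$.
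For a field of any of the three types, set
\[ \nm{u}_* = \tau^{-1/3} \left( \nm{u}_{L^3_t L^2_x} + \Lambda^{-1} \nm{\partial u}_{L^3_t L^2_x} + \tau \nm{L u}_{L^3_t L^2_x} \right) \text{.} \]

\begin{proposition}\label{thm.tri}
Let $u, u^1, u^2, u^3$ be compactly supported Lipschitz fields that vanish outside a time interval of length $O(\tau)$, and let $N$ be admissible.
Then
\begin{align}
\label{eq.l4} \nm{u}_{L^3_t L^4_x} &\lesssim \tau^{1/12} \Lambda^{1/2} (\log \Lambda) \nm{u}_* \text{,} \\
\label{eq.tri} \left| \int_{\R^{1+3}} N ( \partial u^1, u^2, u^3 ) \right| &\lesssim \tau^{-1/12} \Lambda^{17/12} (\log \Lambda)^2 \prod_{j = 1}^3 \nm{u^j}_* \text{.}
\end{align}
\end{proposition}

\begin{proof}
Normalize all the $*$-norms to be $1$, and put $c_\lambda = \min(1, \Lambda / \lambda)$.
Then
\[ \nm{u_\lambda}_{L^3_t L^2_x} \lesssim \tau^{1/3} c_\lambda \text{,} \qquad \nm{u_\lambda}_{L^2} \lesssim \tau^{1/2} c_\lambda \text{,} \qquad \nm{L u}_{L^2} \lesssim \tau^{-1/2} \text{.} \]
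By the first claim of Lemma \ref{thm.null},
\[ \nm{u_\lambda}_X \lesssim \sum_d d^{1/2} \min ( \tau^{1/2} c_\lambda, \tau^{-1/2} d^{-1} ) \lesssim c_\lambda^{1/2} \text{.} \]
The Strichartz estimate and H\"older's inequality in time now give
\begin{equation}\label{eq.str}
\nm{u_\lambda}_{L^3_t L^4_x} \lesssim \tau^{1/12} ( \lambda c_\lambda )^{1/2} \leq \tau^{1/12} \Lambda^{1/2} \text{.}
\end{equation}
Bernstein's inequality bounds the same norm by $\tau^{1/3} \Lambda \lambda^{-1/4}$.
Using this for $\lambda > \Lambda^6$, and \eqref{eq.str} otherwise, we obtain \eqref{eq.l4}.

Let $I$ be the integral in \eqref{eq.tri} with each $u^j$ replaced by $u^j_{\lambda_j}$.
It vanishes unless the two largest frequencies are comparable.
Let $\lambda$ be the largest frequency and $\mu$ the smallest.
We estimate $I$ in two ways.

First, \eqref{eq.str} and Bernstein's inequality give
\[ \nm{u_\mu}_{L^3_t L^\infty_x} \lesssim \tau^{1/12} \mu^{5/4} c_\mu^{1/2} \leq \tau^{1/12} \mu \Lambda^{1/4} \text{.} \]
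Placing the other two factors in $L^3_t L^2_x$, we find
\begin{equation}\label{eq.I1}
|I| \lesssim \lambda \tau^{2/3} c_\lambda^2 \cdot \tau^{1/12} \mu \Lambda^{1/4} \leq \frac{\mu}{\lambda} \, \Lambda^{9/4} \tau^{3/4} \text{.}
\end{equation}

Second, suppose $\mu > 1$.
Write $I$ on the Fourier side and apply \eqref{eq.null}.
In each resulting term, place $L u^j$ in $L^2$ and apply \eqref{eq.bil} to the other two factors.
This is legitimate, because the $X$-norm depends only on the modulus of the Fourier transform.
If $u^j$ carries the frequency $\mu$, then \eqref{eq.bil} gives $(\mu \lambda)^{1/2} c_\lambda$.
Otherwise, it gives $\mu ( c_\mu c_\lambda )^{1/2}$.
Both are at most $\Lambda (\mu / \lambda)^{1/2}$, so
\begin{equation}\label{eq.I2}
|I| \lesssim \frac{\lambda}{\mu} \, \tau^{-1/2} \Lambda \Big( \frac{\mu}{\lambda} \Big)^{1/2} = \Big( \frac{\lambda}{\mu} \Big)^{1/2} \Lambda \tau^{-1/2} \text{.}
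\end{equation}
If $\mu = 1$, the same argument works without \eqref{eq.null}, since $\nm{u^j}_{L^2} \lesssim \tau^{-1/2}$.

The geometric mean of \eqref{eq.I1} and \eqref{eq.I2}, with weights $1/3$ and $2/3$, is $\tau^{-1/12} \Lambda^{17/12}$.
There are $O((\log \Lambda)^2)$ nonzero terms with $\lambda \leq \Lambda^6$.
For the rest, Bernstein's inequality alone gives $|I| \lesssim \tau \Lambda^3 \mu^{1/2} \lambda^{-1}$, and these terms sum to $O(1)$.
\end{proof}

\section{Proof of the Main Theorem}

We now assume the hypotheses of Theorem \ref{thm.main}.
Implicit constants may depend on the data at $t_0$, on $t_0$, $t_*$, and $G$, and on $\int a$.
They never depend on $t$ or on the parameter $\Lambda$ below.

\subsection{Preliminary Bounds}

Since $|k|^2 \geq t^2 / 3$, we have $a \gtrsim 1$, and the maximum principle in \eqref{eq.lapse} gives $n \leq 3 / t_*^2$.
In particular, $|\pi| \lesssim a$.
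By \eqref{eq.gk}, the metrics $g(t)$ are uniformly equivalent to $g(t_0)$.
Hence, balls of radius $r \leq 1$ have volume comparable to $r^3$, and the scalar Sobolev inequalities hold uniformly.
By Kato's inequality, we have for tensors
\begin{equation}\label{eq.sob}
\nm{\xi}_p \lesssim \nm{\xi}_2^{3/p - 1/2} \nm{\xi}_{H^1}^{3/2 - 3/p} \quad (2 \leq p \leq 6) \text{,} \qquad \nm{\xi}_\infty^2 \lesssim \nm{\xi}_{H^1} \nm{\xi}_{H^2} \text{.}
\end{equation}
Also, an integration by parts gives
\begin{equation}\label{eq.gn}
\nm{\nabla \xi}_4^2 \lesssim \nm{\xi}_\infty \nm{\nabla^2 \xi}_2 \text{.}
\end{equation}

\subsection{The Basic Energy}

Define
\[ \mc{E}_0(t) = \int_{\Sigma_t} \left( 1 + |k|^4 + |W|^2 \right) \text{.} \]

\begin{proposition}\label{thm.e0}
We have $\mc{E}_0' \lesssim a \, \mc{E}_0$.
Consequently, $\mc{E}_0$ is bounded.
\end{proposition}

\begin{proof}
We begin by showing that
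\begin{equation}\label{eq.coer}
\nm{\psi}_4^4 + \nm{\Rm}_2^2 + \nm{U}_2^2 + \nm{\nabla^2 n}_2^2 \lesssim \mc{E}_0 \text{.}
\end{equation}
The first two terms are controlled because $\tr Z = \frac{1}{2} |\phi|^2$.
Pairing \eqref{eq.hodge} with $\xi$ gives
\[ \int |\nabla \xi|^2 \lesssim \int \left( |\curl \xi|^2 + |\dv \xi|^2 + ( |\Rm| + |\phi| ) |\xi|^2 \right) \text{.} \]
Taking $\xi = k$ and $\xi = \phi$ controls $U$.
Bochner's formula, \eqref{eq.lapse}, and \eqref{eq.gn} yield
\[ \nm{\nabla^2 n}_2^2 \lesssim \mc{E}_0 + \mc{E}_0^{1/2} \nm{\nabla n}_4^2 \lesssim \mc{E}_0 + \mc{E}_0^{1/2} \nm{\nabla^2 n}_2 \text{,} \]
and \eqref{eq.coer} follows.

Next, we claim that
\begin{equation}\label{eq.six}
\int n |\phi|^6 + \int |\phi|^2 |\nabla^2 n|^2 \lesssim a^2 \mc{E}_0 \text{.}
\end{equation}
By \eqref{eq.lapse}, we have $n \rho \leq \Delta n + 1$.
Multiply by $|\phi|^4$, integrate by parts, and use $|\nabla n| \leq a n$:
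\[ \int n |\phi|^6 \lesssim a \int n |\phi|^3 |\Phi| + \int |\phi|^4 \lesssim a \, \mc{E}_0^{1/2} \Big( \int n |\phi|^6 \Big)^{1/2} + \mc{E}_0 \text{.} \]
This bounds the first term of \eqref{eq.six}.
For the second, Bochner's formula with the weight $|\phi|^2$ gives
\[ \int |\phi|^2 |\nabla^2 n|^2 \lesssim \int \left( |\phi|^2 (\Delta n)^2 + a^2 |\phi|^2 |\Ric| + a |\phi| |\Phi| |\nabla^2 n| \right) \text{.} \]
The last term is absorbed by Cauchy's inequality, and
\[ |\phi|^2 (\Delta n)^2 \lesssim a^2 |k|^2 |\phi|^2 + n |\phi|^6 + |\phi|^2 \text{.} \]
This proves \eqref{eq.six}.

We now differentiate $\mc{E}_0$.
The variation of the metric contributes $O(a \mc{E}_0)$.
So does the term $|k|^4$, since $|k|^3 ( n |Z| + |\nabla^2 n| ) \lesssim a |k|^2 ( |Z| + |\nabla^2 n| )$.
For $|W|^2$, we pair \eqref{eq.H}-\eqref{eq.chi} with $(H, Z, \bar{\chi})$ and take real parts.
\begin{itemize}
\item By \eqref{eq.coer} and \eqref{eq.six}, the terms $\pi * U$ and $\mc{R}$ have $L^2$-norm $O(a \mc{E}_0^{1/2})$.

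\item The curl terms cancel after an integration by parts, up to $\int |\nabla n| |W|^2$.

\item The two coupling terms contribute $\pm 2 \int n Z^{ij} \re \ip{\phi_i, \bar{\chi}_j}$, with opposite signs, and cancel exactly.

\item We integrate the term with $\nabla \mf{j}$ by parts.
By the formulas for $\dv Z$ and $\tr Z$, this term and the multiple of $g$ in \eqref{eq.Z} are bounded by
\[ \int n |\phi|^3 ( |\Phi| + |\chi| ) + a \int |\phi|^2 |\mc{G}| \text{.} \]
This is $O(a \mc{E}_0)$, by \eqref{eq.six}.
\end{itemize}
Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Elliptic Estimates}

Proposition \ref{thm.harm} now applies uniformly to all slices.

\begin{lemma}\label{thm.ell}
For every $\alpha < 1$, we have uniformly in $t$ that
\begin{equation}\label{eq.low}
\nm{U}_2 + \nm{\psi}_6 + \nm{Q}_3 + \nm{n}_{C^\alpha} + \nm{n^{-1}}_\infty \lesssim 1 \text{.}
\end{equation}
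Moreover, every tensor field $\xi$, possibly $\mf{g}$-valued, satisfies
\begin{equation}\label{eq.ell}
\nm{\xi}_{H^2} \lesssim \nm{\Delta \xi}_2 + \nm{\xi}_2 \text{.}
\end{equation}
If $\mc{E}_1 = \nm{\nabla W}_2^2$ satisfies $\mc{E}_1(t) \leq \Lambda^2$, where $\Lambda \geq 2$, then at time $t$,
\begin{equation}\label{eq.high}
\nm{\nabla U}_2 \lesssim \Lambda \text{,} \qquad \nm{U}_p \lesssim \Lambda^{3/2 - 3/p} \quad (2 \leq p \leq 6) \text{,} \qquad a + \nm{\psi}_\infty + \nm{\nabla Q}_2 \lesssim \Lambda^{1/2} \text{.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.coer} and \eqref{eq.sob}, $U$ is bounded in $L^2$, while $\psi$ and $\nabla n$ are bounded in $L^6$.
Thus $q = |k|^2 + \rho$ is bounded in $L^3$.
The interior $L^3$-estimate for \eqref{eq.lapse} in harmonic coordinates bounds $n$ in $W^{2,3} \subseteq C^\alpha$.

The function $v = n^{-1}$ satisfies $-\Delta v + v^2 \leq q v$.
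Multiplying by $v$ and integrating gives $\nm{v}_3 \leq \nm{q}_3$.
Since $3 > 3/2$, Moser iteration for $-\Delta v \leq q v$ then bounds $\nm{v}_\infty$.
This proves \eqref{eq.low}.

Integrating by parts twice, and using that $\Rm$ and $B$ are bounded in $L^2$, we get
\[ \nm{\nabla^2 \xi}_2 \lesssim \nm{\Delta \xi}_2 + \nm{\nabla \xi}_4 + \nm{\xi}_\infty \text{.} \]
The last two terms are absorbed by \eqref{eq.sob}, which proves \eqref{eq.ell}.

By \eqref{eq.hodge}, \eqref{eq.ell}, and \eqref{eq.sob},
\[ \nm{k}_{H^2} + \nm{\phi}_{H^2} \lesssim \Lambda + \nm{k}_\infty + \nm{\phi}_\infty \lesssim \Lambda + ( \nm{k}_{H^2} + \nm{\phi}_{H^2} )^{1/2} \text{.} \]
This gives the bounds for $U$ and $\psi$.
Since $\Delta \nabla n = \nabla (q n) + \Ric * \nabla n$, the same argument gives $\nm{\nabla n}_{H^2} \lesssim \Lambda^{1/2}$.
The bounds for $a$ and $\nabla Q$ follow.
\end{proof}

\subsection{The Differentiated Energy}

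\begin{lemma}\label{thm.e1}
Whenever $\mc{E}_1(t) \leq \Lambda^2$ and $\Lambda \geq 2$, we have
\begin{equation}\label{eq.e1}
\mc{E}_1'(t) = \mc{N}(t) + O ( a(t) \Lambda^2 ) \text{.}
\end{equation}
Here, $\mc{N}$ is the real part of a fixed finite sum of integrals
\begin{equation}\label{eq.N}
\int_{\Sigma_t} n \, \nabla U^1 * U^2 * U^3 \text{,}
\end{equation}
in which $(U^1, U^2, U^3)$ is $(\mc{G}, \mc{G}, \mc{G})$ or a permutation of $(\mc{G}, \Phi, \bar{\Phi})$.
In addition, the following quantities, which we denote collectively by $f$, have $L^2$-norm $O(\Lambda^{1/2})$:
\begin{gather}
\label{eq.fG} n^{-1} \partial_t \nabla k - \nabla Z \text{,} \quad n^{-1} \partial_t Z - \Delta k \text{,} \quad [\nabla, \nabla] k \text{,} \quad \dv Z \text{,} \quad \nabla \tr Z \text{,} \\
\label{eq.fP} n^{-1} \partial_t \Phi_{bj} + i \epsilon_j{}^{cd} \nabla_c \Phi_{bd} \text{,} \quad \nabla^j \Phi_{bj} \text{,} \quad \nabla_b \Phi_{cj} - \nabla_c \Phi_{bj} \text{.}
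\end{gather}
\end{lemma}

\begin{proof}
Apply $\nabla$ to \eqref{eq.H}-\eqref{eq.chi}, and commute it with $\partial_t$ and with the curl by \eqref{eq.comm}.
By Lemma \ref{thm.ell}, terms of the forms
\[ \pi * \nabla U \text{,} \qquad \pi * \nabla Q \text{,} \qquad \psi * \nabla Q \text{,} \qquad Q * U \text{,} \qquad Q * Q \]
have $L^2$-norm $O(a \Lambda)$ and can be discarded.
These include $\nabla \mc{R}$ and all terms with Lie brackets.
Recall that $\nabla \pi = n \nabla k + Q$ or $Q$, and that modulo $Q$, the tensors $\Rm$ and $\chi$ are linear in $Z$ and $\Phi$, respectively.
After pairing with $(\nabla H, \nabla Z, \nabla \bar{\chi})$, only the following terms remain.
\begin{itemize}
\item The curl terms, and the coupling terms $\pm 2 \int n \nabla^b Z^{ij} \re \ip{\phi_i, \nabla_b \bar{\chi}_j}$.
These cancel as in Proposition \ref{thm.e0}, up to $O(a \Lambda^2)$.

\item The multiple of $g$ in \eqref{eq.Z}.
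It contributes $\nm{\nabla \rho}_2 \nm{\nabla ( n \phi * \bar{\chi} )}_2 \lesssim \Lambda^{1/2} \Lambda^{3/2}$.

\item The integral $\int n \nabla^b Z^{ij} \nabla_b \nabla_i \mf{j}_j$.
We commute $\nabla_b$ with $\nabla_i$, integrate $\nabla_i$ by parts, and commute again.
This bounds it by
\[ \Lambda \nm{\Rm}_6 \nm{\mf{j}}_3 + \left( a \Lambda + \nm{\nabla \dv Z}_2 + \nm{\Rm}_4 \nm{Z}_4 \right) \nm{\nabla \mf{j}}_2 \lesssim a \Lambda^2 \text{,} \]
since $\nm{\nabla \mf{j}}_2 \lesssim \Lambda^{1/2}$ and $\nm{\nabla \dv Z}_2 \lesssim \nm{\psi}_\infty \nm{\nabla U}_2 + \nm{U}_4^2 \lesssim \Lambda^{3/2}$.

\item Terms $n \mc{G} * \mc{G}$ and $n \Phi * \bar{\Phi}$ paired with $\nabla H$ or $\nabla Z$, and terms $n \mc{G} * \Phi$ paired with $\nabla \bar{\chi}$.
We may replace $\nabla \bar{\chi}$ by a contraction of $\nabla \bar{\Phi}$, at the cost of $\nm{U}_4^2 \nm{\nabla Q}_2 \lesssim \Lambda^2$.
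These terms then have the form \eqref{eq.N}.
\end{itemize}
This proves \eqref{eq.e1}.

Finally, by \eqref{eq.ym}, \eqref{eq.first}-\eqref{eq.hodge}, and Lemma \ref{thm.system}, every quantity in \eqref{eq.fG} and \eqref{eq.fP} is bounded pointwise by a multiple of $( a + |\phi| ) ( |U| + |Q| ) + |\nabla^3 n|$.
\end{proof}

H\"older's inequality gives only $|\mc{N}| \lesssim \Lambda^{5/2}$.
We will do better by applying Proposition \ref{thm.tri} locally, and for this we need suitable coordinates.

\subsection{Nearly Flat Coordinates}

Proposition \ref{thm.harm} bounds the oscillation of $g_{ij}$ at scale $\tau$ by $\tau^{1/2}$, which is not enough.
The next lemma improves this to almost $\tau$, on average in time.
The idea is that the Ricci curvature is essentially the time derivative of $k$.
Let $\bar{t} = (t_0 + t_*) / 2$.

\begin{lemma}\label{thm.osc}
Let $\bar{t} \leq t < t_*$, and take harmonic coordinates for $g(t)$ as in Proposition \ref{thm.harm}, normalized by an affine map so that the center is $0$ and $g_{ij}(t, 0) = \delta_{ij}$.
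Given $C_0$, we have for all sufficiently small $\tau$, uniformly in $t$,
\[ \sup_{|x| \leq C_0 \tau} | g_{ij}(t, x) - \delta_{ij} | \lesssim \tau |\log \tau| \int_{t_0}^t \frac{a(s) \, ds}{t - s + \tau} \text{.} \]
\end{lemma}

\begin{proof}
Use the same coordinates on every slice.
Fix a small constant $r_0$.
For $r \leq r_0$, put $m(r) = \int_{t - r}^t a \gtrsim r$.
Let $|y| \leq C_0 \tau$, and let $\theta$ be a test function supported in the ball of radius $r$ about $y$, with $|\partial^l \theta| \lesssim r^{-3-l}$ for $l \leq 2$.
Define
\[ R(s) = \int \theta \, \Ric_{ij}(s) \, dx \text{,} \qquad t - r \leq s \leq t \text{.} \]
We first show that $|R(t)| \lesssim r^{-2} m(r)$.

The difference $h = g(s) - g(t)$ is $O(m(r))$.
The Christoffel symbols satisfy $\partial_s \Gamma = \nabla(nk) * g$, so $\nm{\Gamma(s) - \Gamma(t)}_2 \lesssim r$.
As $\Gamma(t)$ is bounded in $L^6$, the average of $|\partial g(s)|^2$ over the ball is $O(r^{-1})$.
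Schematically, we have $\Ric = \partial \Gamma + \Gamma \Gamma$ and
\[ \Gamma(s) - \Gamma(t) = ( g(s)^{-1} - g(t)^{-1} ) \, \partial g(s) + g(t)^{-1} \partial h \text{.} \]
We integrate by parts once to remove the derivative from $\Gamma$, and once more to remove it from $h$.
The result is
\begin{equation}\label{eq.Rvar}
| R(s) - R(t) | \lesssim r^{-1} + r^{-3/2} m(r) + r^{-2} m(r) \lesssim r^{-2} m(r) \text{.}
\end{equation}

On the other hand, $n \Ric = \partial_s k + Q$ by \eqref{eq.gk}.
Recall that $Q$, $\Ric$, and $n$ are bounded in $L^3$, $L^2$, and $C^{1/2}$, respectively.
Hence
\[ n(s, y) R(s) = \frac{d}{ds} \int \theta \, k_{ij}(s) \, dx + O(r^{-1}) \text{.} \]
Integrate this against a nonnegative bump function of height $1$ adapted to $[t - r, t]$.
By \eqref{eq.Rvar} and the lower bound for $n$, we obtain $r |R(t)| \lesssim r^{-1} m(r)$, as claimed.

From now on, we work at time $t$.
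In harmonic coordinates,
\[ g^{bc} \partial_b \partial_c g_{ij} = -2 \Ric_{ij} + O ( |\partial g|^2 ) \text{.} \]
On the support of $\theta$, we have $| g^{bc} - \delta^{bc} | \lesssim (\tau + r)^{1/2}$, and $\int |\theta| |\partial^2 g| \lesssim r^{-3/2}$.
Therefore, with $\Delta_0$ the Euclidean Laplacian,
\begin{equation}\label{eq.lap}
\left| \int \theta \, \Delta_0 g_{ij} \, dx \right| \lesssim r^{-2} \left( m(r) + (\tau r)^{1/2} \right) \text{.}
\end{equation}

Let $g^r$ be the convolution of $g_{ij}$ with a radial mollifier $\varphi_r$ at scale $r$.
Since $\varphi_1 - \varphi_{1/2}$ is radial and has integral zero, it is the Laplacian of a test function supported in the unit ball.
Thus \eqref{eq.lap} gives, for $|y| \leq C_0 \tau$,
\[ | g^r - g^{r/2} | + r \, | \partial ( g^r - g^{r/2} ) | \lesssim m(r) + (\tau r)^{1/2} \text{.} \]
Also, $|\partial g^{r_0}| \lesssim 1$ and $| g - g^r | \lesssim r^{1/2}$.
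Summing over dyadic $r$ between $\tau^2$ and $r_0$, we bound the oscillation of $g_{ij}$ by
\[ \tau + \sum_r \min ( 1, \tau / r ) \left( m(r) + (\tau r)^{1/2} \right) \text{.} \]
There are $O(|\log \tau|)$ terms, and each is $O ( \tau \int_{t_0}^t a(s) (t - s + \tau)^{-1} ds )$.
\end{proof}

We must also check that these coordinates remain good for a short time.
This works because $k$ is divergence-free up to quadratic terms.

\begin{lemma}\label{thm.conn}
There is $c > 0$ such that the following holds.
Let $J$ be an interval of length at most $c \Lambda^{-1/2}$ on which $\mc{E}_1 \leq \Lambda^2$, and let $t \in J$.
Then the difference $Y$ between the Levi-Civita connections of $g(s)$ and $g(t)$ satisfies $\nm{Y}_6 \lesssim 1$ for all $s \in J$.
\end{lemma}

\begin{proof}
Let hats denote objects associated with $g(t)$, and put $h = g(s) - g(t)$.
By \eqref{eq.high}, we have $\nm{h}_\infty \lesssim c$.
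Let $\mc{X} = \sup_J \nm{\hat{\nabla}^2 h}_2$, which is finite by smoothness.
Since $|Y| \approx |\hat{\nabla} h|$, the estimates \eqref{eq.sob} and \eqref{eq.gn} give
\[ \nm{Y}_4^2 \lesssim c \mc{X} \text{,} \qquad \nm{\hat{\nabla} Y}_2 + \nm{Y}_6 \lesssim 1 + \mc{X} \text{.} \]
The vector field $T^i = g^{bc} Y^i_{bc}$ vanishes at $s = t$, and
\[ \partial_s T = n k * Y - 2 \dv (nk) + \nabla ( n \tr k ) = n k * Y + Q \text{.} \]
By Lemma \ref{thm.ell},
\begin{align*}
\nm{\hat{\nabla} \partial_s T}_2 &\lesssim ( \nm{\nabla (nk)}_3 + \nm{Q}_3 ) \nm{Y}_6 + \nm{k}_\infty ( \nm{\hat{\nabla} Y}_2 + \nm{Y}_4^2 ) + \nm{\nabla Q}_2 \\
&\lesssim \Lambda^{1/2} ( 1 + \mc{X} ) \text{.}
\end{align*}
Hence $\nm{\hat{\nabla} T}_2 \lesssim c ( 1 + \mc{X} )$ on $J$.
We now use DeTurck's identity \cite{det},
\[ g^{bc} \hat{\nabla}_b \hat{\nabla}_c h = - 2 \Ric + \mc{L}_T g + O ( |\widehat{\Rm}| + |\hat{\nabla} h|^2 ) \text{.} \]
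It yields $\nm{\hat{\Delta} h}_2 \lesssim 1 + c \mc{X}$.
By \eqref{eq.ell}, then $\mc{X} \lesssim 1 + c \mc{X}$, and so $\mc{X} \lesssim 1$ if $c$ is small.
\end{proof}

\subsection{The Cubic Terms}

Set $\gamma = 1/100$.

\begin{proposition}\label{thm.cubic}
Let $\bar{t} \leq t_1 < t_2 < t_*$.
If $\Lambda$ is sufficiently large and $\mc{E}_1 \leq \Lambda^2$ on $[t_0, t_2]$, then
\[ \left| \int_{t_1}^{t_2} \mc{N}(t) \, dt \right| \lesssim \Lambda^{2 - \gamma} \text{.} \]
The constants are independent of $t_1$ and $t_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: The local scale.}
For $t \in [t_1, t_2]$, define $\tau = \tau(t) > 0$ by
\begin{equation}\label{eq.tau}
\tau^2 \int_{t_0}^{t_2} \frac{a(s) \, ds}{|t - s| + \tau} = \Lambda^{-1 - 2\gamma} \text{.}
\end{equation}
The left-hand side increases from $0$ to $\infty$ with $\tau$.
Its logarithmic derivative is at least $\tau^{-1}$ with respect to $\tau$, and at most $\tau^{-1}$ in modulus with respect to $t$.
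So $\tau(t)$ is well-defined and $1$-Lipschitz.
Since $1 \lesssim a \lesssim \Lambda^{1/2}$, we have
\begin{equation}\label{eq.taub}
\Lambda^{-1} \leq \tau(t) \lesssim \Lambda^{-1/2 - \gamma} \text{.}
\end{equation}
By \eqref{eq.tau}, \eqref{eq.taub}, and Fubini's theorem,
\begin{equation}\label{eq.tauint}
\int_{t_1}^{t_2} \tau(t)^{-2} \, dt \leq \Lambda^{1 + 2\gamma} \int_{t_1}^{t_2} \int_{t_0}^{t_2} \frac{a(s) \, ds \, dt}{|t - s| + \Lambda^{-1}} \lesssim \Lambda^{1 + 2\gamma} \log \Lambda \text{.}
\end{equation}

Define nodes by $s_0 = t_1$ and $s_{l+1} = s_l + \tau_l / 10$, where $\tau_l = \tau(s_l)$.
Let $J_l$ be the interval of length $\tau_l$ centered at $s_l$.
For each $l$ with $J_l \subseteq [t_1, t_2]$, let $\beta_l$ be the piecewise linear function equal to $1$ at $s_l$ and to $0$ at the other nodes.
It is supported within $\tau_l / 9$ of $s_l$, and $|\beta_l'| \lesssim \tau_l^{-1}$.
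The sum of these functions equals $1$, except within $O(\Lambda^{-1/2 - \gamma})$ of $t_1$ and $t_2$.
Since $|\mc{N}| \lesssim \Lambda^{5/2}$, the two end intervals contribute $O(\Lambda^{2 - \gamma})$.

We will prove that
\begin{equation}\label{eq.window}
\left| \int \beta_l \, \mc{N} \, dt \right| \lesssim \tau_l^{-1/12} \Lambda^{17/12} (\log \Lambda)^2 \text{.}
\end{equation}
This suffices.
Indeed, H\"older's inequality and \eqref{eq.tauint} give
\[ \sum_l \tau_l^{-1/12} \lesssim \int_{t_1}^{t_2} \tau^{-13/12} \, dt \lesssim ( \Lambda^{1 + 2\gamma} \log \Lambda )^{13/24} \text{,} \]
and $\frac{17}{12} + \frac{13}{24} (1 + 2\gamma) < 1.97 < 2 - \gamma$.

\emph{Step 2: The cylinders.}
Fix $l$, and write $\tau = \tau_l$ and $J = J_l$.
Cover $(\Sigma, g(s_l))$ by balls of radius $\tau$, with centers $x_\nu$, whose doubles $D_\nu$ have bounded overlap.
Take a partition of unity $\eta_\nu$ subordinate to this cover, with $|\nabla \eta_\nu| \lesssim \tau^{-1}$.

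On $J \times D_\nu$, we use the positively oriented coordinates of Lemma \ref{thm.osc}, centered at $x_\nu$ at time $s_l$.
We also use the time coordinate $x^0 = \int n(t, x_\nu) \, dt$, which is uniformly bi-Lipschitz in $t$.
On this cylinder,
\begin{equation}\label{eq.flat}
| g_{ij} - \delta_{ij} | + \left| \frac{n(t, x)}{n(t, x_\nu)} - 1 \right| \lesssim \frac{1}{\Lambda \tau} \text{.}
\end{equation}
For $g$, this follows from Lemma \ref{thm.osc} and \eqref{eq.tau}, since the variation of $g$ in time is $O(\int_J a)$, and $\int_J a \lesssim \Lambda^{-2\gamma} (\Lambda \tau)^{-1}$.
For $n$, it follows from the $C^{1 - \gamma}$-bound in \eqref{eq.low}, since $\Lambda \tau^{2 - \gamma} \lesssim 1$ by \eqref{eq.taub}.

By Lemma \ref{thm.conn}, the Christoffel symbols $\Gamma$ are bounded in $L^6(D_\nu)$ for all $t \in J$.
We trivialize the bundle at time $s_l$ by parallel transport along coordinate rays.
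As $\partial_t A = -nE$, we then have $|A| \lesssim \tau \sup |\phi| \lesssim 1$ on the cylinder.

Let $U$ now stand for the full collection $(\mc{G}, \Phi)$, and let $f$ be as in Lemma \ref{thm.e1}.
Define
\[ e_\nu(t) = \nm{U}_{L^2(D_\nu)} + \Lambda^{-1} \nm{\nabla U}_{L^2(D_\nu)} + \Lambda^{-1/2} \left( \nm{U}_{L^3(D_\nu)} + \nm{f}_{L^2(D_\nu)} \right) \text{,} \]
and let $\bar{e}_\nu^3 = \tau^{-1} \int_J e_\nu^3 \, dt$.
Lemmas \ref{thm.ell} and \ref{thm.e1} and the bounded overlap give $\sum_\nu e_\nu(t)^3 \lesssim 1$ for each $t$.
Hence
\begin{equation}\label{eq.sum}
\sum_\nu \bar{e}_\nu^3 \lesssim 1 \text{.}
\end{equation}
Moreover, by H\"older's inequality and \eqref{eq.taub},
\begin{equation}\label{eq.gam}
\nm{\nabla U - \partial U}_{L^2(D_\nu)} + \nm{f}_{L^2(D_\nu)} \lesssim \Lambda^{1/2} e_\nu \lesssim \tau^{-1} e_\nu \text{.}
\end{equation}

\emph{Step 3: The flat estimate.}
We regard the components of $\mc{G}$, $\Phi$, $\bar{\Phi}$ as fields on $\R^{1+3}$ of types $\mc{G}$, $\Phi^+$, $\Phi^-$, with time variable $x^0$.
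The operators $L$ are the flat versions of \eqref{eq.fG}, of \eqref{eq.fP}, and of the conjugate of \eqref{eq.fP}.
By \eqref{eq.flat} and \eqref{eq.gam},
\[ \nm{L U}_{L^2(D_\nu)} \lesssim (\Lambda \tau)^{-1} \nm{\nabla U}_{L^2(D_\nu)} + \tau^{-1} e_\nu \lesssim \tau^{-1} e_\nu \text{.} \]
Thus, if $\vartheta$ is any bounded cutoff supported in $J \times D_\nu$ with Lipschitz constant $O(\tau^{-1})$, then $\nm{\vartheta U}_* \lesssim \bar{e}_\nu$.
Here we used $\tau^{-1} \leq \Lambda$.

Choose such a $\vartheta$ equal to $1$ near the support of $\beta_l \eta_\nu$.
For a given term \eqref{eq.N}, put
\[ u^1 = \vartheta U^1 \text{,} \qquad u^2 = \beta_l \eta_\nu U^2 \text{,} \qquad u^3 = \vartheta U^3 \text{.} \]
When $g_{ij} = \delta_{ij}$, the contraction in \eqref{eq.N} is an admissible form $N$.
By \eqref{eq.flat} and \eqref{eq.gam}, the integral
\[ \int_J \int_{\Sigma_t} \beta_l \eta_\nu \, n \, \nabla U^1 * U^2 * U^3 \, dt \]
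differs from $\int N ( \partial u^1, u^2, u^3 ) \, dx \, dx^0$ by at most a multiple of
\[ \tau^{-1} \nm{e_\nu}_{L^3(J)} \nm{u^2}_{L^3_t L^4_x} \nm{u^3}_{L^3_t L^4_x} \lesssim \tau^{-1/2} \Lambda (\log \Lambda)^2 \, \bar{e}_\nu^3 \text{,} \]
where we applied \eqref{eq.l4}.
Since $\Lambda \tau \geq 1$, we have $\tau^{-1/2} \Lambda \leq \tau^{-1/12} \Lambda^{17/12}$.
We bound the flat integral by \eqref{eq.tri} and sum over $\nu$ using \eqref{eq.sum}.
This proves \eqref{eq.window}.
\end{proof}

\subsection{Continuation}

We first show that $\mc{E}_1$ is bounded.
Choose $t_1 \geq \bar{t}$ so close to $t_*$ that $\int_{t_1}^{t_*} a$, multiplied by the constant in \eqref{eq.e1}, is at most $1/2$.
If $\mc{E}_1$ were unbounded, there would be times $t_2 > t_1$ at which $\mc{E}_1(t_2) = \max_{[t_0, t_2]} \mc{E}_1 = \Lambda^2$ is arbitrarily large.
Lemma \ref{thm.e1} and Proposition \ref{thm.cubic} would then give
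\[ \Lambda^2 \leq \mc{E}_1(t_1) + \tfrac{1}{2} \Lambda^2 + C \Lambda^{2 - \gamma} \text{,} \]
which is impossible for large $\Lambda$.

By Lemma \ref{thm.ell}, the following statement now holds for $m = 2$: the fields $k$, $\phi$, $\nabla n$ are bounded in $H^m$, and $Z$ is bounded in $H^{m-1}$.
Suppose it holds for some $m \geq 2$.
Then $\Rm$ is bounded in $H^{m-1}$.
By \eqref{eq.sob}, the space $H^m$ is an algebra and acts on $H^{m-1}$ by multiplication, with uniform constants.
Commuting derivatives in \eqref{eq.ell} therefore gives
\[ \nm{\xi}_{H^{m+1}} \lesssim \nm{\Delta \xi}_{H^{m-1}} + \nm{\xi}_{H^m} \text{.} \]
With \eqref{eq.lapse} and \eqref{eq.hodge}, this implies
\[ \nm{\nabla n}_{H^{m+1}} \lesssim 1 \text{,} \qquad \nm{k}_{H^{m+1}} + \nm{\phi}_{H^{m+1}} \lesssim 1 + \nm{W}_{H^m} \text{.} \]

Apart from the curls, every term on the right of \eqref{eq.H}-\eqref{eq.chi} is a product of factors bounded in $H^m$ with at most one factor $U$.
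Its $H^m$-norm is thus $O(1 + \nm{W}_{H^m})$.
The commutators of $\nabla^m$ with $\partial_t$ and with $n \curl$ involve at most $m$ derivatives of $n$ and $k$, and at most $m - 1$ derivatives of $\Rm$ and $\phi$.
Applied to $W$, they have $L^2$-norm $O(\nm{W}_{H^m})$.
The curl terms cancel as before, so
\[ \frac{d}{dt} \nm{W}_{H^m}^2 \lesssim 1 + \nm{W}_{H^m}^2 \text{.} \]
Hence the statement holds for $m + 1$.
By induction and \eqref{eq.low}, we obtain the first conclusion of Theorem \ref{thm.main}.

Integrating the evolution equations, we see that $g$, $k$, $A$, and $E$ converge smoothly as $t \nearrow t_*$.
The operator $-\Delta + |k|^2 + \rho$ is uniformly positive, since $|k|^2 \geq t_*^2 / 3$.
So $n$ also converges smoothly, to a positive function, and differentiating the equations controls all time derivatives.
The solution therefore extends smoothly to $t = t_*$, where it induces data satisfying the constraints.

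The classical local existence and uniqueness theorem for \eqref{eq.eym}, cf.\ \cite{cb}, extends the solution to a neighborhood of $\Sigma_{t_*}$.
Up to sign, the linearization of the mean curvature of normal graphs over $\Sigma_{t_*}$ is the invertible operator $-\Delta + |k|^2 + \rho$.
By the implicit function theorem, there is a smooth family of slices with mean curvature $t$, for $t$ near $t_*$, which agrees with the given one for $t \leq t_*$.
Its lapse is positive at $t_*$, so these slices form a foliation.
The proof of Theorem \ref{thm.main} is complete. \qed

\end{document}
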